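\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[left=3.3cm,right=3.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sg}{^{(-1)}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ex}{\mathrm{E}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
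\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\Large\scshape The exact range of scanning\\ for oriented configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Miller and Palmer showed that the oriented configuration space of $k$ points in a connected manifold has the homology of a double cover of a section space in degrees up to $(k-5)/3$. We determine the exact homological connectivity of their map for every manifold and every $k$. We show that it is split surjective on homology in degrees $i\leq (k-2)/2$, with kernel an $\bF_3$-vector space depending only on the manifold and on $3i-k$. We also find the optimal range in which McDuff's scanning map is acyclic, both integrally and at each prime.
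\end{abstract}

\section{Introduction}

For many sequences of spaces, a stability theorem and a description of the limit together compute the homology in a range of degrees. It is then natural to ask where this range ends and what the homology looks like beyond it. This paper treats these questions for oriented configuration spaces, whose limit was identified by Miller and Palmer \cite{MP}. For $k$ points and in degrees up to $k/2-1$, the only unstable homology turns out to be $3$-torsion, which splits off and is periodic.

\paragraph{Background.}
Let $M$ be a connected smooth manifold without boundary, of dimension $d\geq 2$. Either $M$ is closed or it \emph{admits boundary}, meaning that it is the interior of a possibly non-compact manifold with non-empty boundary. Write $F_k(M)$ for the space of ordered $k$-tuples of distinct points. Its quotients by the symmetric and alternating groups are the unordered and oriented configuration spaces $C_k(M)$ and $C_k^+(M)$.

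Let $\dot TM$ be the fiberwise one-point compactification of $TM$. Let $\Gamma_k(M)$ be the space of its degree $k$ sections that equal $\infty$ outside a compact set, topologized as the colimit over these compact sets. It is path-connected, and McDuff defined a scanning map $s\colon C_k(M)\to\Gamma_k(M)$. When $M$ admits boundary there are stabilization maps $t\colon C_k(M)\to C_{k+1}(M)$, which correspond under $s$ to homotopy equivalences $T\colon\Gamma_k(M)\to\Gamma_{k+1}(M)$.

\begin{theorem}[\cite{McD,Seg}]\label{tMS}
The maps $s$ and $t$ induce isomorphisms on integral homology for $*\leq k/2$.
\end{theorem}

For $k\geq2$ there is therefore a unique double cover $\Gamma_k^+(M)\to\Gamma_k(M)$ that pulls back to $C_k^+(M)$, and $s$ lifts to $s^+\colon C_k^+(M)\to\Gamma_k^+(M)$. Building on Palmer's stability theorem \cite{Pal}, Miller and Palmer proved the following.

\begin{theorem}[{\cite[Theorems A and B]{MP}}]\label{tMP}
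\textup{(a)} On integral homology, $s^+$ is an isomorphism for $*\leq(k-5)/3$ and a surjection for $*\leq(k-2)/3$.

\textup{(b)} If $M$ admits boundary, the map of mapping telescopes $s\colon C_\infty(M)\to\Gamma_\infty(M)$ is acyclic: it is a homology isomorphism for every local system on $\Gamma_\infty(M)$.
\end{theorem}

They left aside the question of whether $s$ is acyclic in a range for finite $k$. The best general result that we know of since then is due to Krannich \cite[Theorem D and Corollary F]{Kra}, extending work of Randal-Williams and Wahl \cite{RWW}. It says that, with \emph{abelian} local coefficients, $t$ is an isomorphism for $*\leq(k-2)/3$ and a surjection for $*\leq k/3$. Together with Theorem \ref{tMP}(b), this gives the same ranges for $s^+$ when $M$ admits boundary. It also gives acyclicity in a range for such $M$ when $\pi_1\Gamma_k(M)$ is abelian, which excludes orientable surfaces of positive genus.

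Explicit calculations are available for the alternating groups \cite{Hau} and for punctured Riemann surfaces \cite{GKY}. They show that the slope $\frac13$ cannot be improved integrally, and that in these two cases it rises to $\frac12$ after inverting $3$; see \cite[\S1.1]{Pal}.

\paragraph{Oriented configuration spaces.}
Our first theorem extends Theorem \ref{tMP}(a) to slope $\frac12$, with a correction term.

\begin{atheorem}\label{tA}
Let $k\geq2$. The map $s^+$ is surjective on integral homology for $*\leq k/2$. There are $\bF_3$-vector spaces $K_n(M)$, $n\in\bZ$, such that for $0\leq i\leq(k-2)/2$ there is a split exact sequence
\[
0\longrightarrow K_{3i-k}(M)\longrightarrow H_i(C_k^+(M);\bZ)\xrightarrow{\ s^+_*\ }H_i(\Gamma_k^+(M);\bZ)\longrightarrow0 .
\]
We have $K_n(M)=0$ for $n\leq-2$, $K_{-1}(M)\cong K_0(M)\cong\bF_3$ and $K_1(M)\cong H_1(M;\bF_3)$.
\end{atheorem}

Neither bound can be improved. For every $M$, surjectivity fails in degree $\lfloor k/2\rfloor+1$ when $k\equiv2,3\pmod 4$ (Proposition \ref{pTwo}). The bound $(k-2)/2$ cannot be replaced by $(k-1)/2$ (Remark \ref{rFive}).

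For a map $X\to Y$ we write $H_*(Y,X)$ for the homology of the mapping cylinder relative to $X$. Its vanishing for $*\leq c$ means that the map is an isomorphism for $*<c$ and a surjection for $*=c$. Let $\cO_M$ be the orientation system. With the convention $\min\varnothing=\infty$, set
\[
h=\min\{i>0\mid H_i(M;\bF_3)\neq0\},\qquad h'=\min\{i\geq0\mid H_i(M;\bF_3\otimes\cO_M)\neq0\},
\]
\[
\mu(M)=\begin{cases}h& d\text{ even},\\ \min(h,\,d-1+h')& d\text{ odd and }h\neq d,\\ 2d-3& d\text{ odd and }h=d.\end{cases}
\]
The last case is that of odd-dimensional $\bF_3$-homology spheres.

\begin{atheorem}\label{tB}
Let $k\geq2$. The largest $c$ such that $H_*(\Gamma_k^+(M),C_k^+(M);\bZ)=0$ for $*\leq c$ is
\[
c=\begin{cases}\lfloor k/3\rfloor& k\equiv0,1\pmod3,\\
\min\bigl(\lfloor k/2\rfloor,\ \lfloor k/3\rfloor+\mu(M)\bigr)& k\equiv2\pmod3.\end{cases}
\]
\end{atheorem}

\paragraph{Acyclicity in a range.}
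Both theorems rest on a version of Theorem \ref{tMP}(b) for finite $k$, which also covers closed manifolds. The half twist that exchanges two nearby points determines a central element $\sigma\in\pi_1\Gamma_k(M)$, and hence an automorphism of every local system on $\Gamma_k(M)$. Let $\Phi_m$ be the $m$th cyclotomic polynomial. For $\ell\geq3$ and $k\geq0$ put
\[
\lambda_\ell(k)=k-\Bigl\lceil\frac k\ell\Bigr\rceil-\Bigl\lfloor\frac{k+\varepsilon}{\ell}\Bigr\rfloor,\qquad
\varepsilon=\begin{cases}1&\text{if $\ell$ is twice a prime},\\0&\text{otherwise}.\end{cases}
\]
This function has slope $(\ell-2)/\ell$. In particular $\lambda_3(k)=\lfloor(k+1)/3\rfloor$ and $\lambda_4(k)=\lfloor k/2\rfloor$.

\begin{atheorem}\label{tC}
Let $k\geq2$ and let $\cF$ be any local system on $\Gamma_k(M)$.
\begin{itemize}
\item[\textup{(a)}] The map $s_*\colon H_*(C_k(M);s^*\cF)\to H_*(\Gamma_k(M);\cF)$ is an isomorphism for $*\leq(k-2)/3$ and a surjection for $*\leq k/2$.
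\item[\textup{(b)}] Let $\ell\geq3$. If $\Phi_m(-\sigma)$ acts invertibly on $\cF$ for all $3\leq m<\ell$, then
\[
H_*(\Gamma_k(M),C_k(M);\cF)=0\quad\text{for }*\leq\lambda_\ell(k).
\]
\item[\textup{(c)}] For every $\ell$ and $k$ there are a surface $M$ and a system $\cF$ as in \textup{(b)} for which this group is non-zero in degree $\lambda_\ell(k)+1$.
\end{itemize}
\end{atheorem}

\begin{acorollary}\label{cD}
For $k\geq 2$, the groups $H_*(\Gamma_k^+(M),C_k^+(M))$ vanish for $*\leq k/2$ with $\bZ[\frac13]$ coefficients, and for $*\leq\lambda_p(k)$ with $\bZ_{(p)}$ coefficients when $p$ is an odd prime. The first bound is attained for every $M$ and $k$. The second is attained for every $k$ by the punctured plane, and by every $M$ when $k\equiv0,1\pmod p$.
\end{acorollary}

\paragraph{The sign representation.}
Write $R\sg$ for the ring $R$ twisted by the sign representation. The space $K_{3i-k}(M)$ is $H_i(C_k(M);\bZ_{(3)}\sg)$. Its properties come from a structure theorem for sign-twisted homology at any odd prime $p$ (Theorem \ref{tSign}), which shows among other things that $H_i(C_k(M);\bZ_{(p)}\sg)$ is killed by $p$ for $i<k-1$. For even $d$, the sign-twisted homology over a field was computed by B\"odigheimer, Cohen and Taylor \cite{BCT}, and their calculation contains the additive part of that theorem. We give no closed formula for $K_n(M)$ when $d$ is odd. Nor do we determine the range manifold by manifold at primes $p\geq5$.

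Several of our methods are adapted from earlier work. The passage from $\bR^d$ to manifolds admitting boundary follows Segal \cite[Appendix]{Seg} and Kupers and Miller \cite{KM15}, and the passage to closed manifolds follows \cite{McD} and \cite[\S6]{MP}. The planar calculation is known \cite{DPS,Cal,ETW}. Vanishing ranges of the same staircase shape, for braid groups over $\bC$, appear in recent work of Ma \cite{Ma}. The periodicity in Theorem \ref{tA} is a sign-twisted analogue of the secondary stability of Himes \cite{Him}, and our use of Browder brackets on closed manifolds follows \cite{KM16,Him}.

\paragraph{Outline.}
In \S\ref{sLocal} we reduce Theorem \ref{tC}(a) and (b) to a statement at one maximal ideal. This is proved in \S\S\ref{sEuclid}--\ref{sClosed}, treating in turn Euclidean spaces, manifolds admitting boundary and closed manifolds. The structure theorem and Theorem \ref{tA} are proved in \S\ref{sSign}. Theorem \ref{tB} and the sharpness statements are proved in \S\ref{sSharp}.

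\section{A central element and a local form of Theorem \ref{tC}}\label{sLocal}

We use the model of the scanning map in \cite[\S3.3]{MP}. It depends on a metric and a scanning radius, and the radius can be made as small as we like without changing the homotopy class of $s$. The section $s(c)$ vanishes exactly on $c$. Its value at $y$ depends only on the points of $c$ within the scanning radius of $y$, and is $\infty$ if there are none. We write $f\cup g$ for the combination of two sections with disjoint supports. If $D\subset M$ is a closed disc, evaluation at its center gives a fibration sequence
\begin{equation}\label{eEval}
\Gamma_k(M\sm D)\longrightarrow\Gamma_k(M)\longrightarrow S^d .
\end{equation}

The fundamental group of $\Gamma_k(\bR^d)\simeq\Omega^d_kS^d$ is $\bZ$ if $d=2$ and $\bZ/2$ if $d\geq3$. By Theorem \ref{tMS}, the positive half twist in $C_2(\bR^d)$ scans to a generator. We translate this generator to all components and call it $\sigma$. Identifying $\bR^d$ with the interior of $D$, and combining with a section supported outside $D$, gives $\sigma\in\pi_1\Gamma_k(M)$.

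The fiber in \eqref{eEval} is connected and surjects on $\pi_1$, and its loops commute with loops supported in $D$. So $\sigma$ is central and is independent of the section chosen. It is preserved by $T$ and by maps of the form $f\mapsto f\cup g$. Changing the disc can only replace $\sigma$ by $\sigma^{-1}$, which affects none of our statements. Every local system on $\Gamma_k(M)$ is thus a system of modules over
\[
\Lambda=\bZ[\sigma^{\pm1}]\quad(d=2),\qquad\Lambda=\bZ[\sigma]/(\sigma^2-1)\quad(d\geq3),
\]
and homology commutes with localization over $\Lambda$.

\begin{lemma}\label{lUnipotent}
For any $\cF$, the element $(\sigma-1)^2$ annihilates $H_*(\Gamma_k(M);\cF)$.
\end{lemma}

\begin{proof}
Suppose that $M$ admits boundary. An embedding $M\sqcup\bR^d\to M$ that is isotopic to the identity on $M$ induces $\Gamma_k(M)\times\Gamma_0(\bR^d)\to\Gamma_k(M)$. A loop representing $\sigma$ gives a self-homotopy of a map homotopic to the identity, during which each point traces out $\sigma^{\pm1}$. Hence $\sigma$ acts trivially on homology. In general, apply this to $M\sm D$ and use the Wang sequence of \eqref{eEval}.
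\end{proof}

Let $\fm$ be a maximal ideal of $\Lambda$. Its residue field $\kappa$ is finite, say of characteristic $p$. Let $\ell(\fm)$ be the least $\ell\geq3$ with $\Phi_\ell(-\sigma)\in\fm$. Explicitly,
\[
\ell(\fm)=\begin{cases}2p&\sigma=1\text{ in }\kappa,\\ p&\sigma=-1\neq1\text{ in }\kappa,\\ \text{the order of }-\sigma\text{ in }\kappa^\times&\text{otherwise}.\end{cases}
\]
The ceiling and the floor in $\lambda_\ell(k)$ jump at different residues of $k$, and $\lfloor\frac{k+1}{\ell+1}\rfloor\leq\lfloor\frac k\ell\rfloor$. Therefore
\begin{equation}\label{eLambda}
\lambda_\ell(0)=0,\qquad0\leq\lambda_\ell(k+1)-\lambda_\ell(k)\leq1,\qquad\lambda_\ell(k)\leq\lambda_{\ell+1}(k).
\end{equation}

\begin{proposition}\label{pLocal}
For all $k\geq0$, $\cF$ and $\fm$, we have $H_i(\Gamma_k(M),C_k(M);\cF)_\fm=0$ for $i\leq\lambda_{\ell(\fm)}(k)$.
\end{proposition}

We first deduce the ranges in Theorem \ref{tC}. The proposition is then proved in the next three sections.

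\begin{proof}[Proof of Theorem \ref{tC}\textup{(a)} and \textup{(b)}]
In (b), the relative homology is a module over the ring obtained from $\Lambda$ by inverting $\Phi_m(-\sigma)$ for $3\leq m<\ell$. This ring is finitely generated, so its maximal ideals come from maximal ideals $\fm$ of $\Lambda$, and these have $\ell(\fm)\geq\ell$. Thus (b) follows from Proposition \ref{pLocal} and \eqref{eLambda}.

The case $\ell=3$ has no hypothesis and gives the isomorphism range in (a). By Lemma \ref{lUnipotent}, the cokernel of $s_*$ is supported at maximal ideals containing $\sigma-1$. These have $\ell(\fm)\geq4$, so the cokernel vanishes for $*\leq\lambda_4(k)=\lfloor k/2\rfloor$.
\end{proof}

The ranges in Corollary \ref{cD} follow by taking $\cF=R[\bZ/2]$, on which $\sigma$ acts by the generator of $\bZ/2$. Indeed $\Phi_3(-\sigma)=2-\sigma$ divides $3$, and for $3\leq m<p$ the integers $\Phi_m(\pm1)$ are prime to $p$.

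\section{Euclidean spaces}\label{sEuclid}

\subsection{Known calculations}

\paragraph{The plane.}
Let $\kappa$ be any field and $u\in\kappa^\times$. Let $\cD$ be the algebra with basis $e_0,e_1,\dots$, where $e_a$ has weight $a$, and with product $e_ae_b=\binom{a+b}{a}_ue_{a+b}$ given by Gaussian binomial coefficients. Let $\kappa_{-u}$ be the rank one local system on $C_k(\bR^2)$ on which half twists act by $-u$. The Salvetti cochain complex for this system (\cite{Sal}; see \cite[\S3.1]{CMS}) has one generator in degree $k-n$ for each composition of $k$ into $n$ parts. Its differential merges adjacent parts $a,b$ with coefficient $\pm\binom{a+b}a_u$. This is the weight $k$ part of the bar complex of $\cD$, so
\begin{equation}\label{eTor}
H^{k-n}(C_k(\bR^2);\kappa_{-u})\cong\Tor_n^{\cD}(\kappa,\kappa)_k .
\end{equation}
Suppose that $\ell$ is the least positive integer with $1+u+\dots+u^{\ell-1}=0$. By the Lucas formula for Gaussian binomial coefficients,
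\begin{equation}\label{eLucas}
\cD\cong\kappa[e_1]/(e_1^\ell)\otimes\cD',
\end{equation}
where $\cD'$ is the ordinary divided power algebra on $e_\ell$. For the first factor, $\Tor_{2j+\epsilon}$ with $\epsilon\in\{0,1\}$ is one-dimensional, of weight $\ell j+\epsilon$. For the second, the bar complex shows that $\Tor_n$ lies in weights $\ell n'$ with $n'\geq n$. Hence
\begin{equation}\label{ePlane}
H_i(C_k(\bR^2);\kappa_{-u})=0\quad\text{for }i<k-\lfloor k/\ell\rfloor-\lceil k/\ell\rceil ,
\end{equation}
and the next group is non-zero if $k\equiv0,1\pmod\ell$. (Passing from cohomology to homology inverts $u$, which does not change $\ell$.)

Bidegrees will be written $(k,i)$, where the \emph{weight} $k$ is the number of points and $i$ is the homological degree. We write $\Ex[-]$ for an exterior algebra. With constant coefficients, Cohen's calculation \cite[III]{CLM} gives
\begin{equation}\label{eBraid}
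\textstyle\bigoplus_kH_*(C_k(\bR^2);\bF_p)\cong\bF_p[x]\otimes\Ex[\xi_0,\xi_1,\dots]\otimes\bF_p[\zeta_1,\zeta_2,\dots].
\end{equation}
Here $x$, $\xi_a$ and $\zeta_a$ have bidegrees $(1,0)$, $(2p^a,2p^a-1)$ and $(2p^a,2p^a-2)$, and $t_*$ is multiplication by $x$. For $p=2$ this holds as an isomorphism of $\bF_2[x]$-modules, with $\zeta_a=\xi_{a-1}^2$.

\paragraph{The sign representation.}
For an odd prime $p$ put
\[
\cH_{k,i}(M)=H_i(C_k(M);\bF_p\sg),\qquad\cH(M)=\textstyle\bigoplus_{k,i}\cH_{k,i}(M).
\]
Koszul signs are taken with respect to the parity of $k+i$. After regrading by $k+i$, the algebra $\cH(\bR^d)$ is the homology of the free $E_d$-algebra on a class $x$ of degree one. By \cite[III, Theorem 3.1]{CLM}, for $2\leq d\leq\infty$ it is the free graded-commutative algebra on the classes
\[
\beta^{\epsilon_1}Q_{j_1}\cdots\beta^{\epsilon_r}Q_{j_r}g,\qquad r\geq0,\quad1\leq j_1,\quad j_a\leq j_{a+1}-\epsilon_{a+1},\quad j_r\leq d-1 .
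\]
The class $g$ is either $x$, of bidegree $(1,0)$, or, when $d$ is finite and odd, the Browder bracket $w=[x,x]$, of bidegree $(2,d-1)$. We put $w=0$ for even $d$. The operation $Q_j$ is defined on classes with the parity of $j$, the operation $\beta$ is the Bockstein, and $\beta^\epsilon Q_j$ sends bidegree $(k,i)$ to $(pk,\,pi+j(p-1)-\epsilon)$. We need three consequences.
\begin{itemize}
\item[(H1)] We have $\cH(\bR^2)=\Ex[x]\otimes P$, where
\[
P=\Ex[y_1,y_2,\dots]\otimes\bF_p[z_1,z_2,\dots],\qquad y_a=Q_1^ax,\quad z_a=\beta y_a .
\]
The bidegrees of $y_a$ and $z_a$ are $(p^a,p^a-1)$ and $(p^a,p^a-2)$. This algebra injects into $B=\cH(\bR^\infty)$.
\item[(H2)] We have $\cH(\bR^d)=\cH(\bR^2)\otimes Y$, where $Y$ lies in bidegrees with $i\geq k$. Indeed, each remaining generator comes from $w$ or from some $\beta^\epsilon Q_jx$ with $j\geq3$. These classes have $i\geq k$, and the operations preserve this inequality.
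\item[(H3)] The bracket $[x,-]$ is the derivation which sends $x$ to $w$ and kills every other generator. This follows from \cite[III, Theorems 1.2 and 1.3]{CLM}. Namely, $[x,w]=0$, the bracket $[x,-]$ commutes with $\beta$ up to sign, $[x,Q_ja]=0$ for $j<d-1$, and $[x,Q_{d-1}a]=\pm\operatorname{ad}_a^p(x)$.
\end{itemize}

\subsection{The local statement}

A $\Lambda$-module $A$ defines a local system on each $C_k(\bR^d)$, on which positive half twists act by $\sigma$.

\begin{lemma}\label{lEuclid}
Let $A$ be a $\Lambda_\fm$-module and $\ell=\ell(\fm)$.
\begin{itemize}
\item[\textup{(i)}] If $\sigma-1\notin\fm$, then $H_i(C_k(\bR^d);A)=0$ for $i<\lambda_\ell(k)$.
\item[\textup{(ii)}] If $\sigma-1\in\fm$, then $H_i(C_{k+1}(\bR^d),C_k(\bR^d);A)=0$ for $i\leq\lambda_\ell(k)$.
\end{itemize}
\end{lemma}

\begin{proof}
The spaces have the homotopy types of finite complexes. Their chains with $\Lambda_\fm$ coefficients are therefore homotopy equivalent to a finite free complex whose differential vanishes modulo $\fm$. So it suffices to take $A=\kappa$.

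For (i) with $d=2$, take $u=-\sigma$ in \eqref{ePlane}. Since $u\neq-1$, the integer $\ell$ there is $\ell(\fm)$. For $d\geq3$ we have $A=\bF_p\sg$, and the claim follows from the planar case, (H2) and \eqref{eLambda}.

In (ii) we have $A=\bF_p$ and $\ell=2p$. For $p=2$ the claim follows from Theorem \ref{tMS}. For $p$ odd and $d\geq3$, the map $t$ is an isomorphism on $H_i(-;\bZ[\frac12])$ for $i\leq k$ by \cite[Theorem 1.4]{KM15}, which is more than we need.

For $p$ odd and $d=2$, the relative homology has a basis of monomials of weight $k+1$ in the $\xi_a$ and $\zeta_a$. If such a monomial does not involve $\xi_0$, its weight exceeds its degree by at most $2\lfloor\frac{k+1}\ell\rfloor$. If it does, the excess is at most $2\lfloor\frac{k-1}\ell\rfloor+1$. Both numbers are at most $\lceil\frac k\ell\rceil+\lfloor\frac{k+1}\ell\rfloor$, so the degree is at least $\lambda_\ell(k)+1$.
\end{proof}

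\section{Manifolds admitting boundary}\label{sOpen}

Let $M$ be the interior of $\overline M$, and fix a half-ball $U$ at a point of $\partial\overline M$. We stabilize using an embedding $M\sqcup\bR^d\to M$ that is the identity on $M\sm U$. The manifold $\overline M$ is an increasing union of compact connected codimension zero submanifolds containing $U$. The homology of configuration spaces commutes with this union, so many arguments reduce to compact $\overline M$.

A compact $\overline M$ has a handle decomposition with a single $0$-handle, which contains $U$, and with all other handles of index between $1$ and $d-1$ and disjoint from $U$. Suppose that the last handle has index $r\geq1$, and let $X$ be the interior of its cocore. Then $X$ is a closed submanifold of $M$ of codimension $r$, and $M'=M\sm X$ is the interior of a manifold with one handle fewer.

Let $\cU_j\subseteq C_k(M)$ be the open subset of configurations with at most $j$ points on $X$. The difference $\cU_j\sm\cU_{j-1}$ is the closed submanifold $C_{k-j}(M')\times C_j(X)$ of $\cU_j$. Its normal bundle has rank $rj$ and is pulled back from $C_j(X)$. Writing $\cO$ for the orientation system of this bundle, we have Thom isomorphisms
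\begin{equation}\label{eThom}
H_i(\cU_j,\cU_{j-1};\cL)\cong H_{i-rj}\bigl(C_{k-j}(M')\times C_j(X);\cL\otimes\cO\bigr)
\end{equation}
for all local systems $\cL$. Stabilization is the identity near $X$, so it respects the filtration and acts on the right-hand side by $t\times\mathrm{id}$.

\begin{definition}
A local system of $\Lambda_\fm$-modules on $C_k(M)$ is \emph{admissible} if every positive half twist of two points in $U$ acts by $\sigma$.
\end{definition}

By the construction of $\sigma$, the system $s^*\cF_\fm$ is admissible for any $\cF$ on $\Gamma_k(M)$.

\begin{lemma}\label{lHandles}
Lemma \ref{lEuclid} holds with $M$ in place of $\bR^d$ and any admissible system $\cL$ in place of $A$.
\end{lemma}

\begin{proof}
We may assume that $\overline M$ is compact, and we induct on the number of handles. The case of one handle is Lemma \ref{lEuclid}, because half twists generate $\pi_1C_k(\bR^d)$.

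Part (i) says that $H_*(C_k(M);\cL)$ vanishes below degree $f(k)=\lambda_\ell(k)$. Part (ii) says the same of $H_*(C_k(M),C_{k-1}(M);\cL)$, where now $f(k)=\lambda_\ell(k-1)+1$ for $k\geq1$. We extend (ii) trivially to $k=0$ by setting $C_{-1}=\varnothing$ and $f(0)=0$. In both cases $f(k)\leq f(k-j)+j$ for $0\leq j\leq k$, by \eqref{eLambda}.

Apply the Serre spectral sequence over $C_j(X)$ to the right-hand side of \eqref{eThom}, using its relative version in case (ii). The restriction of $\cL\otimes\cO$ to each fiber $C_{k-j}(M')$ is admissible. By induction, the $j$th filtration quotient has no homology below degree $f(k-j)+rj$, which is at least $f(k)$. The filtration is finite, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pLocal} when $M$ admits boundary]
Replace $\cF$ by $\cF_\fm$. If $\sigma-1\notin\fm$, then $H_*(\Gamma_k(M);\cF)=0$ by Lemma \ref{lUnipotent}. The relative homology in degree $i$ is then $H_{i-1}(C_k(M);s^*\cF)$, and part (i) of Lemma \ref{lHandles} applies.

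Suppose that $\sigma-1\in\fm$. The maps $T$ are homotopy equivalences preserving $\sigma$, so $\cF$ extends over $\Gamma_\infty(M)$ and pulls back to an admissible system on every $C_n(M)$. By Theorem \ref{tMP}(b),
\[
H_*(\Gamma_k(M),C_k(M);\cF)\cong H_*(C_\infty(M),C_k(M);s^*\cF).
\]
By part (ii) of Lemma \ref{lHandles} and \eqref{eLambda}, each pair $(C_{n+1}(M),C_n(M))$ with $n\geq k$ has no homology in degrees at most $\lambda_{\ell(\fm)}(k)$. The same is then true of the right-hand side.
\end{proof}

\section{Closed manifolds}\label{sClosed}

Let $M$ be closed and $k\geq1$. Choose concentric closed discs $D\subset\operatorname{int}D'$ around a point $0\in M$, and a metric that is flat on $D'$. Take the scanning radius to be a constant $\rho$ that is small compared with these discs and with the gap between their boundaries. Let $E$ be the open disc of radius $\rho/2$ around $0$.

We write $W$ for any of $M\sm D'\subset M\sm D\subset M\sm0$, since these inclusions are isotopic to diffeomorphisms. Let $Z\subset\Gamma_k(M)$ consist of the sections that do not vanish at $0$. There is a commutative square of pairs
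\begin{equation}\label{eSquare}
\begin{CD}
(E,E\sm0)\times C_{k-1}(M\sm D')@>>>(C_k(M),C_k(M\sm0))\\
@V{1\times s}VV@VV{s}V\\
(E,E\sm0)\times\Gamma_{k-1}(M\sm D)@>>>(\Gamma_k(M),Z),
\end{CD}
\end{equation}
whose horizontal maps are $(y,c)\mapsto\{y\}\cup c$ and $(y,f)\mapsto s(\{y\})\cup f$.

\begin{lemma}\label{lClosed}
The horizontal maps in \eqref{eSquare} are homology isomorphisms for all local systems, and $\Gamma_k(M\sm D)\to Z$ is a weak equivalence.
\end{lemma}

\begin{proof}
For the top map, use the Thom isomorphism for the submanifold of configurations containing $0$. This submanifold is $C_{k-1}(M\sm0)$ and has trivial normal bundle of rank $d$.

The bottom map covers the map $E\to\dot T_0M$, $y\mapsto s(\{y\})(0)$, which is a homeomorphism onto a neighborhood of the zero vector. By excision in the base of the evaluation fibration, it suffices to show that $f\mapsto s(\{y\})\cup f$ is a weak equivalence onto the fiber. Restriction to $D$ fibers this fiber over the space of sections on $D$ with a given value at $0$, which is contractible. The fiber of the restriction map over $s(\{y\})$ is equivalent to $\Gamma_{k-1}(M\sm D)$, as required.

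The last claim follows from \eqref{eEval}, because $\dot T_0M\sm0$ contracts to $\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pLocal} for closed manifolds]
The case $k=0$ is trivial. For $k\geq1$, Lemma \ref{lClosed} gives an exact sequence of $\Lambda$-modules
\[
H_i(\Gamma_k(W),C_k(W))\to H_i(\Gamma_k(M),C_k(M))\to H_{i-d}(\Gamma_{k-1}(W),C_{k-1}(W)),
\]
with coefficients in $\cF$ and its pullbacks. The maps along which we pull back preserve $\sigma$. Since $W$ admits boundary and $\lambda_\ell(k)-d\leq\lambda_\ell(k-1)$, the outer terms vanish at $\fm$ in the required range.
\end{proof}

With sign coefficients, the top row of \eqref{eSquare} gives an exact sequence that we will use below:
\begin{equation}\label{eDelta}
0\longrightarrow\coker\delta\longrightarrow\cH(M)\longrightarrow\ker\delta\longrightarrow0 .
\end{equation}
Here $\delta\colon\cH(W)\to\cH(W)$ adds a point that runs over a small sphere around $0$, and has bidegree $(1,d-1)$. The map to $\ker\delta$ lowers bidegree by $(1,d)$. All these maps are defined integrally, so they commute with $\beta$ up to sign.

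\section{The sign representation}\label{sSign}

Fix an odd prime $p$. If $M$ admits boundary, the embedding $M\sqcup\bR^d\to M$ makes $\cH(M)$ a right module over $\cH(\bR^d)$, and hence over the algebra $P$ of (H1).

\begin{theorem}\label{tSign}
Let $M$ be closed or admit boundary.
\begin{itemize}
\item[\textup{(a)}] There is an isomorphism of bigraded vector spaces $\cH(M)\cong G\otimes P$, where $G_{k,i}=0$ for $i<k-1$. If $M$ admits boundary, it is an isomorphism of $P$-modules.
\item[\textup{(b)}] For $i<k-1$, the group $H_i(C_k(M);\bZ_{(p)}\sg)$ is annihilated by $p$.
\end{itemize}
\end{theorem}

Note that $G_{k,*}=\cH_{k,*}(M)$ for $k<p$. In weight two, these groups are described by the anti-invariant part of the long exact sequence of the pair $(M^2,F_2(M))$:
\begin{equation}\label{eWeightTwo}
\cdots\to\cH_{2,i}(M)\to H_i(M^2;\bF_p)^-\to J_{i-d}\to\cH_{2,i-1}(M)\to\cdots.
\end{equation}
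The involution acts on the Thom class of the diagonal by $(-1)^d$. So $J_*=H_*(M;\bF_p\otimes\cO_M)$ for odd $d$, and $J_*=0$ for even $d$. In particular $\cH_{2,1}(M)\cong H_1(M;\bF_p)$.

We now derive Theorem \ref{tA}, and return to the proof of Theorem \ref{tSign} afterwards.

\begin{proof}[Proof of Theorem \ref{tA}]
Surjectivity is Theorem \ref{tC}(a) for $\cF=\bZ[\bZ/2]$. Now let $0\leq i\leq(k-2)/2$, take $p=3$, and put $K_{k,i}=H_i(C_k(M);\bZ_{(3)}\sg)$.

The only maximal ideal containing $\sigma^2-1$ with $\ell(\fm)=3$ is $\fm=(3,\sigma+1)$, and the localization of $\bZ[\bZ/2]$ there is $\bZ_{(3)}\sg$. By Proposition \ref{pLocal}, the group $H_{i+1}(\Gamma_k^+(M),C_k^+(M);\bZ)$ is supported at this ideal, so it equals its localization. Lemma \ref{lUnipotent} then shows that the composite
\[
H_{i+1}(\Gamma_k^+(M),C_k^+(M);\bZ)\longrightarrow H_i(C_k^+(M);\bZ)\longrightarrow K_{k,i}
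\]
is an isomorphism. This gives a split exact sequence with kernel $K_{k,i}$. Since $i<k-1$, Theorem \ref{tSign}(b) shows that $K_{k,a}$ is an $\bF_3$-vector space for all $a\leq i$. Therefore
\begin{equation}\label{eKernel}
K_{k,i}\cong\ker\bigl(\beta\colon\cH_{k,i}(M)\to\cH_{k,i-1}(M)\bigr),\qquad\cH_{k,i}(M)\cong K_{k,i}\oplus K_{k,i-1}.
\end{equation}

Next we show that $K_{k,i}\cong K_{k+3,i+1}$. Consider an element of weight $k+3$ in $G\otimes P/(z_1)$. The factor $G$ and the class $y_1$ each contribute at most $1$ to its weight minus its degree, and every other generator contributes at most $\frac29$ of its weight. So the difference is at most $2+\frac29(k+3)$. It follows that multiplication by $z_1$ on $G\otimes P$ is an isomorphism from bidegree $(k,a)$ to $(k+3,a+1)$ whenever $9a<7k-6$. This holds for all $a\leq(k-2)/2$, including negative $a$.

If $M$ admits boundary, multiplication by $z_1$ commutes with $\beta$, and the first formula in \eqref{eKernel} gives $K_{k,i}\cong K_{k+3,i+1}$. If $M$ is closed, all the spaces are finite-dimensional, and the second formula gives the same conclusion by induction on the degree. So within the stated range $K_{k,i}$ depends only on $n=3i-k$, and we call it $K_n(M)$.

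Finally, grade $G\otimes P$ by $n$. The class $z_1$ has $n=0$, and the other generators of $P$ have $n\geq3$. On $G$ we have $n\geq2k-3$. The part of $\cH(M)$ with $n\leq1$ is therefore
\begin{equation}\label{eEdge}
\bigl(\cH_{1,0}(M)\oplus\cH_{0,0}(M)\oplus\cH_{2,1}(M)\bigr)\otimes\bF_3[z_1].
\end{equation}
The three summands in the first factor are $\bF_3$, $\bF_3$ and $H_1(M;\bF_3)$, and have $n=-1$, $0$ and $1$. Since $\beta$ lowers $n$ by $3$, it vanishes on \eqref{eEdge}. The values of $K_n(M)$ now follow from \eqref{eKernel}.
\end{proof}

\subsection{Transfers and freeness}

Let $C_{a,b}(M)$ be the space of configurations of $a$ red and $b$ blue points. It is a finite cover of $C_{a+b}(M)$. It also maps to $C_a(M)\times B\Sigma_b$, by keeping the red points and classifying the covering formed by the blue ones. Composing the transfers with these maps and summing over $b$ gives
\[
\psi\colon\cH(M)\longrightarrow\cH(M)\otimes B .
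\]
A coloring of a disjoint union is a coloring of each part. So, by naturality of the transfer, $\psi(na)=\psi(n)\psi(a)$ for $n\in\cH(M)$ and $a\in\cH(\bR^2)$ when $M$ admits boundary.

For $M=\bR^2$, the map $\psi$ lands in $\cH(\bR^2)\otimes\cH(\bR^2)$. Weight minus degree is at least $1$ on every class of positive weight in $\cH(\bR^2)$, and equals $1$ on $y_a$. Hence $\psi(y_a)=y_a\otimes1+1\otimes y_a$. Applying $\beta$ gives the same formula for $z_a$, so $\psi(P)\subseteq P\otimes B$.

\begin{definition}
A \emph{Hopf module} is a bigraded right $P$-module $N$ in non-negative weights, with a bigraded linear map $\psi\colon N\to N\otimes B$ such that $\psi(na)=\psi(n)\psi(a)$ for $a\in P$, and whose component in $N\otimes B_{0,0}$ is the identity. A $P$-module is \emph{steep} if it is generated in bidegrees $(k,i)$ with $i\geq k-1$.
\end{definition}

We do not require coassociativity. Kernels, images and cokernels of maps of Hopf modules are Hopf modules. The next lemma is the standard argument of Milnor and Moore \cite[\S4]{MM}.

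\begin{lemma}\label{lFree}
Every Hopf module is free over $P$. Every Hopf submodule of a steep Hopf module is steep.
\end{lemma}

\begin{proof}
Let $G=N\otimes_P\bF_p$. A homogeneous section of $N\to G$ gives a surjection $\phi\colon G\otimes P\to N$. Let $\theta$ be the composite $N\to N\otimes B\to G\otimes B$. It is $P$-linear, where $P$ acts on the target through $B$. So $\theta\phi(g\otimes a)$ is $g\otimes a$ plus terms whose first factor has smaller weight than $g$. Since $P\to B$ is injective, $\theta\phi$ is injective, and $\phi$ is an isomorphism.

If $N'\subseteq N$ is a Hopf submodule, then $N/N'$ is free. So $N'$ is a direct summand of $N$ as a $P$-module, and hence a quotient of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tSign}\textup{(a)}]
Suppose first that $M$ admits boundary. Then $\cH(M)$ is a Hopf module, so we only have to show that it is steep. We may assume that $\overline M$ is compact and induct on handles. The case of one handle is (H1) and (H2).

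Use the filtration $\cU_j$ of \S\ref{sOpen} in all weights at once. It is preserved by adding points in $U$ and by deleting points. So the long exact sequences of the pairs $(\cU_j,\cU_{j-1})$, with $\bF_p\sg$ coefficients, are sequences of Hopf modules. By \eqref{eThom} and the K\"unneth formula, the relative term is, as a $P$-module, the tensor product of $\cH(M')$ with a vector space of weight $j$ and degree at least $j$. It is therefore steep. Steepness passes to quotients, to extensions and, by Lemma \ref{lFree}, to Hopf submodules. By induction on $j$, the homology of each $\cU_j$ is steep, and so is the colimit $\cH(M)$.

Now let $M$ be closed. We claim that the map $\delta$ in \eqref{eDelta} is a map of Hopf modules. Represent $n\in\cH(W)$ outside a disc around $0$, and represent $a\in\cH(\bR^d)$ in a small ball $V$ inside this disc with $0\notin V$. In $\delta(na)$ the new point runs over a sphere enclosing only $0$. In $\delta(n)a$ it runs over a sphere enclosing both $0$ and $V$. In the homology of the disc with $0$ and $V$ removed, these spheres differ by a sphere enclosing only $V$. Hence
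\begin{equation}\label{eLeibniz}
\delta(na)=\delta(n)a\pm n[x,a].
\end{equation}
By (H3), $\delta$ is $P$-linear.

To compute $\psi\delta(n)$, separate the colorings according to the color of the new point. Those in which it is red give $(\delta\otimes1)\psi(n)$. When it is blue its position is forgotten, so the fundamental class of the sphere maps to zero. This proves the claim.

By Lemma \ref{lFree}, $\ker\delta$ and $\coker\delta$ are free and steep. Raising bidegrees by $(1,d)$ preserves steepness, so \eqref{eDelta} gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tSign}\textup{(b)}]
Let $N=G\otimes P$ be a free steep module with a differential $\beta$ of bidegree $(0,-1)$ that satisfies the Leibniz rule. Filter $N$ by the submodules generated by the elements of weight at most $m$, for $m\geq0$. These are preserved by $\beta$, and the associated graded is a tensor product of complexes $G\otimes P$. Since $\beta y_a=z_a$, the homology of $(P,\beta)$ is $\bF_p$, in bidegree $(0,0)$. So $(N,\beta)$ has no homology for $i<k-1$.

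This applies to $\cH(M)$ when $M$ admits boundary, and to both ends of \eqref{eDelta} when $M$ is closed. In either case the Bockstein homology of $\cH_{k,*}(M)$ vanishes for $i<k-1$. If $M$ is closed or $\overline M$ is compact, the group in (b) is finitely generated. A summand $\bZ_{(p)}$ or $\bZ/p^r$ with $r\geq2$ would contribute to the Bockstein homology in degree $i$, so there is none. The general case follows by taking colimits.
\end{proof}

\section{The exact range}\label{sSharp}

\subsection{The prime 2}

\begin{proposition}\label{pTwo}
Let $k\geq2$ and $m=\lfloor k/2\rfloor+1$. For every $M$, the map $s$ is not surjective on $H_m(-;\bF_2)$, and $H_m(\Gamma_k^+(M),C_k^+(M);\bZ_{(2)})\neq0$. If $m$ is even, then $s^+$ is not surjective on $H_m(-;\bZ)$.
\end{proposition}

\begin{proof}
Embed $M$ in a large Euclidean space. Extending sections over a tubular neighborhood, as in \cite[\S3.6]{MP}, gives a map $e\colon\Gamma_k(M)\to\Omega_k^\infty S^\infty$. The section $e(s(c))$ vanishes exactly on $c$ and points inwards near each point of $c$. So does the section obtained by scanning $c$ in the Euclidean space. Such sections form a contractible space, so $e\circ s$ factors up to homotopy through the usual map $B\Sigma_k\to\Omega_k^\infty S^\infty$.

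The ring $\bigoplus_nH_*(\Sigma_n;\bF_2)$ is polynomial, with the classes $x$ and $\xi_0$ of \eqref{eBraid} among its generators. Inverting $x$ gives $H_*(\Omega^\infty S^\infty;\bF_2)$ \cite[I]{CLM}. The class $\xi_0^mx^{k-2m}$ comes from $\Gamma_k(\bR^d)$, and hence from $\Gamma_k(M)$. It does not come from $B\Sigma_k$, since $k-2m<0$. This proves the first claim.

It follows that $H_m(\Gamma_k(M),C_k(M);\bF_2)\neq0$, while the group in degree $m-1$ vanishes. The coefficient sequence $0\to\bF_2\to\bF_2[\bZ/2]\to\bF_2\to0$ then shows that $H_m(\Gamma_k^+(M),C_k^+(M);\bF_2)\neq0$. The $2$-local homology of this pair vanishes below degree $m$, so the second claim follows from universal coefficients.

Finally, $\Omega^2_0S^2$ is homotopy equivalent to the product of $S^1$ and its universal cover. By the Hurewicz theorem, the generator $\xi_0^2x^{-4}$ of $H_2(\Omega^2_0S^2;\bF_2)$ is spherical. For even $m$, the class $\xi_0^mx^{k-2m}$ is therefore represented by a map $(S^2)^{m/2}\to\Gamma_k(M)$. This map lifts to $\Gamma_k^+(M)$, where its fundamental class is not in the image of $s^+_*$.
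\end{proof}

\subsection{The prime 3}

In this subsection $p=3$. Let $\nu(k)$ be the least $i$ with $\cH_{k,i}(M)\neq0$, or $\infty$ if there is none. By \eqref{eEdge}, $\nu(k)=\lfloor k/3\rfloor$ when $k\equiv0,1\pmod3$.

\begin{proposition}\label{pThree}
For $j\geq0$ we have $\nu(3j+2)=j+\mu(M)$, except that $\nu(2)=\infty$ when $d$ is odd and $h=d$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{tB}]
Localize $H_*(\Gamma_k^+(M),C_k^+(M);\bZ)$ at the maximal ideals of $\Lambda$. Away from $(3,\sigma+1)$ it vanishes for $*\leq\lfloor k/2\rfloor$, by Proposition \ref{pLocal}. At the prime $2$ it is non-zero in the next degree, by Proposition \ref{pTwo}. At $(3,\sigma+1)$ it is $H_{*-1}(C_k(M);\bZ_{(3)}\sg)$.

The groups $H_i(C_k(M);\bZ_{(3)}\sg)$ with $i<\lfloor k/2\rfloor$ are killed by $3$. So in these degrees the first non-zero group is detected with $\bF_3$ coefficients. Hence $c=\min(\lfloor k/2\rfloor,\nu(k))$, and Proposition \ref{pThree} gives the formula. In its exceptional case both sides of the formula equal $1$.
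\end{proof}

To prove Proposition \ref{pThree} we use the Leray spectral sequence of the inclusion $F_k(M)\to M^k$. Totaro \cite{Tot} showed that the direct sum of the higher direct images of the constant sheaf has one summand for each partition $\pi$ of the set $\{1,\dots,k\}$. This summand is supported on the corresponding diagonal and lies in degree $(d-1)(k-|\pi|)$. It is the exterior tensor product, over the blocks of $\pi$, of the local systems $y\mapsto H^{(d-1)(n-1)}(F_n(T_yM))$, where $n$ is the size of the block. Totaro assumes that $M$ is oriented, but this description is local and natural, so it holds $\Sigma_k$-equivariantly for any $M$.

By Cohen's calculation \cite[III]{CLM}, the local system for a block of size $n$ is dual to $\Lie_n\otimes\sgn^{d-1}\otimes\cO_M^{\,n-1}$, where $\Lie_n$ is the $n$th term of the Lie operad. Define chain complexes over $\bF_3$ by
\[
V_n=C_*(M;\cO_M^{\,n-1})\otimes C_*(\Sigma_n;\Lie_n\otimes\sgn^d)\,[(d-1)(n-1)].
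\]
Consider the $\Sigma_k$-equivariant Leray spectral sequence with sign coefficients, which converges to the dual of $\cH_{k,*}(M)$. By Shapiro's lemma and the K\"unneth formula, its $E_2$ page is dual to the homology of
\begin{equation}\label{eLeray}
\bigoplus_{m_1+2m_2+\dots=k}\ \bigotimes_{n\geq1}\bigl(V_n^{\otimes m_n}\otimes\sgn^n\bigr)_{h\Sigma_{m_n}}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{pThree}]
Put $v=d-1+h'$ if $d$ is odd and $v=\infty$ if $d$ is even. Since $\Lie_2=\sgn$, the homology of $V_2$ vanishes below degree $v$.

\emph{A lower bound.} If $3\nmid n$, then $\Lie_n$ is a projective $\bZ_{(3)}[\Sigma_n]$-module, by the Dynkin idempotent. For $n\geq3$ it rationally contains neither the trivial nor the sign representation. So $V_n$ is acyclic when $n\geq4$ and $3\nmid n$. When $3\mid n$, the complex $V_n$ lies in degrees at least $n/3$. Write $V_1\simeq\bF_3\oplus\overline V$, with $\overline V$ in degrees at least $h$. The factor of \eqref{eLeray} with $n=1$ becomes
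\[
\bigoplus_{a+b=m_1}C_*(\Sigma_a;\bF_3\sg)\otimes(\overline V^{\otimes b}\otimes\sgn)_{h\Sigma_b}.
\]
By the description of $B$ in \S\ref{sEuclid}, $H_*(\Sigma_a;\bF_3\sg)$ is zero if $a\equiv2\pmod 3$, and otherwise begins in degree $\lfloor a/3\rfloor$.

Now let $k=3j+2$ and consider a summand with non-zero homology. Write $a=3a'+r$ with $r\in\{0,1\}$, and let $3e$ be the total size of the blocks with $n\geq3$. Then $r+b+2m_2=3q+2$, where $q=j-a'-e\geq0$. It follows that $2(b+m_2)\geq3q+1$, so $b+m_2\geq q+1$. Since $h,v\geq1$, the homology of the summand lies in degrees at least
\[
a'+e+bh+m_2v\ \geq\ (j-q)+\min(h,v)+q ,
\]
where we read $0\cdot\infty$ as $0$. Thus $\nu(3j+2)\geq j+\min(h,v)$.

\emph{The general case.} By Theorem \ref{tSign}(a), $\cH_{3j+2,\,j+i}(M)$ contains $\cH_{2,i}(M)\otimes z_1^j$. So the lower bound is attained provided that $\cH_{2,\min(h,v)}(M)\neq0$. We may assume that $\min(h,v)$ is finite. In \eqref{eWeightTwo}, the groups $H_*(M^2;\bF_3)^-$ begin in degree $h$, and the groups $J_{*-d}$ begin in degree $v+1$. If $h\leq v$, it follows that $\cH_{2,h}(M)\neq0$. If $h\geq v+2$, it follows that $\cH_{2,v}(M)\neq0$. The remaining case is $h=v+1=d+h'$, with $d$ odd. A finite $h$ is at most $d$, so this happens exactly when $d$ is odd and $h=d$.

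\emph{Odd-dimensional homology spheres.} Here $M$ is closed, and $W=M\sm0$ is orientable and $\bF_3$-acyclic. The inclusion of a ball into $W$ is a quasi-isomorphism on every $V_n$. By naturality of the spectral sequence, $\cH(W)\cong\cH(\bR^d)$. We have $\delta(1)\in H_{d-1}(W;\bF_3)=0$, so \eqref{eLeibniz} gives $\delta=\pm[x,-]$.

Write $\cH(\bR^d)=\Ex[x]\otimes\bF_3[w]\otimes S$, where $S$ is generated by the remaining generators. Then $S$ lies in weights divisible by $3$, and in weight $3a$ it begins in degree $a$, with $z_1^a$. By (H3),
\[
\ker\delta=\bF_3[w]\otimes S,\qquad\coker\delta=S\oplus\bigl(x\,\bF_3[w]\otimes S\bigr).
\]
By \eqref{eDelta}, a basis element of $\cH(M)$ of weight $3j+2$ must involve $w^b$ with $b\equiv2\pmod3$. There is none if $j=0$. For $j\geq1$ the one of lowest degree is $xw^2z_1^{j-1}$, which has degree $j+2d-3$.
\end{proof}

\subsection{Other coefficients}

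\begin{proof}[Proof of Theorem \ref{tC}\textup{(c)} and of sharpness in Corollary \ref{cD}]
First let $\ell=2p$, with $p$ prime, and suppose that $\ell\mid k+1$. Take $M=\bR^2$ and $\cF=\bF_p$. In \eqref{eBraid}, the class $\zeta_1^{(k+1)/\ell}$ has weight $k+1$ and degree $\lambda_\ell(k)+1$. No multiple of it by a power of $x$ comes from weight $k$, so it is non-zero in $H_*(C_\infty(\bR^2),C_k(\bR^2);\bF_p)$, as required.

In all other cases $\lambda_\ell(k)=k-\lfloor k/\ell\rfloor-\lceil k/\ell\rceil$, and we take $M=\bR^2\sm0$. Rank one local systems on $C_k(M)$ are pulled back from $\Gamma_k(M)$, by Theorem \ref{tMS}. By Lemma \ref{lUnipotent}, it suffices to find one over a field, with $-\sigma$ of order $\ell$, whose homology on $C_k(M)$ is non-zero in degree $\lambda_\ell(k)$.

The space $C_k(M)$ is the classifying space of the Artin group of type $B_k$. Let half twists act by $-u$, and let a loop of one point around the puncture act by $-\tau$. The Salvetti complex \cite[\S3.1]{CMS} is again a bar complex, and shows that the cohomology in degree $k-n$ is $\Tor_n^\cD(N,\kappa)_k$. Here $N$ has a basis $b_0,b_1,\dots$, with $b_m$ of weight $m$, and
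\[
b_me_a=\binom{m+a}{a}_{\!u}\ \prod_{i=m}^{m+a-1}(1+\tau u^i)\ b_{m+a}.
\]
Take $\kappa=\bC$, let $u$ have order $\ell$, and put $\tau=-u^{1-r}$ with $1\leq r<\ell$. The span of $b_0,\dots,b_{r-1}$ is then a direct summand of $N$. It is isomorphic to $\kappa[e_1]/(e_1^r)$, with $\cD'$ acting trivially. Its minimal resolution over $\kappa[e_1]/(e_1^\ell)$ alternates between $e_1^r$ and $e_1^{\ell-r}$. By \eqref{eLucas}, $\Tor_{2j}$ is non-zero in weight $\ell j$, and $\Tor_{2j+1}$ is non-zero in weight $\ell j+r$. For a suitable $r$, the dual local system therefore has non-zero homology in degree $\lambda_\ell(k)$. This proves (c).

For Corollary \ref{cD}, the first bound is attained by Proposition \ref{pTwo}. For the second, it suffices to show that $\cH_{k,\lambda_p(k)}(M)\neq0$, by Lemma \ref{lUnipotent} and universal coefficients. When $k\equiv0,1\pmod p$, Theorem \ref{tSign}(a) supplies the classes $z_1^j$ and $xz_1^j$. On the punctured plane, the system $\bF_p\sg$ is the case $u=1$, $\tau=-1$ above, and then $N$ is a trivial module. For $k=pj+r$ with $1\leq r<p$, we tensor $b_{r-1}$ with the class of weight $pj+1$ in $\Tor^\cD_{2j+1}(\bF_p,\bF_p)$.
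\end{proof}

\begin{remark}\label{rFive}
The kernel in Theorem \ref{tA} need not be a $3$-group when $i=(k-1)/2$. Take $M=\bR^2$ and $k=5$. Theorem \ref{tC}(a) gives $H_0(C_5(M);\Lambda)=\bZ$ and $H_1(C_5(M);\Lambda)=0$. Since $\bZ$ has projective dimension one over $\Lambda$, it follows that $H_2(C_5(M);A)=L\otimes_\Lambda A$ for every $\Lambda$-module $A$, where $L=H_2(C_5(M);\Lambda)$.

By the case $\ell=4$ of \eqref{eTor}, this group is non-zero for $A=\bC$ with $\sigma=\sqrt{-1}$. So the finitely generated module $L$ surjects onto $\bZ[\sqrt{-1}]$. Hence $H_2(C_5^+(M);\bZ)=L/(\sigma^2-1)L$ has a quotient of order $4$, whereas $H_2(\Gamma_5^+(M);\bZ)\cong\bZ/2$.
\end{remark}

\small
\begin{thebibliography}{RWW17}

\bibitem[BCT89]{BCT} C.-F. B\"odigheimer, F. Cohen and L. Taylor, \emph{On the homology of configuration spaces}, Topology 28 (1989), 111--123.

\bibitem[Cal06]{Cal} F. Callegaro, \emph{The homology of the Milnor fiber for classical braid groups}, Algebr. Geom. Topol. 6 (2006), 1903--1923.

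\bibitem[CMS08]{CMS} F. Callegaro, D. Moroni and M. Salvetti, \emph{Cohomology of affine Artin groups and applications}, Trans. Amer. Math. Soc. 360 (2008), 4169--4188; arXiv:0705.2823.

\bibitem[CLM76]{CLM} F. R. Cohen, T. J. Lada and J. P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[DPS01]{DPS} C. De Concini, C. Procesi and M. Salvetti, \emph{Arithmetic properties of the cohomology of braid groups}, Topology 40 (2001), 739--751.

\bibitem[ETW17]{ETW} J. S. Ellenberg, T. Tran and C. Westerland, \emph{Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.

\bibitem[GKY96]{GKY} M. A. Guest, A. Kozlowski and K. Yamaguchi, \emph{Homological stability of oriented configuration spaces}, J. Math. Kyoto Univ. 36 (1996), 809--814.

\bibitem[Hau78]{Hau} J.-C. Hausmann, \emph{Manifolds with a given homology and fundamental group}, Comment. Math. Helv. 53 (1978), 113--134.

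\bibitem[Him21]{Him} Z. Himes, \emph{Secondary homological stability for unordered configuration spaces}, arXiv:2103.00672.

\bibitem[Kra19]{Kra} M. Krannich, \emph{Homological stability of topological moduli spaces}, Geom. Topol. 23 (2019), 2397--2474; arXiv:1710.08484.

\bibitem[KM15]{KM15} A. Kupers and J. Miller, \emph{Improved homological stability for configuration spaces after inverting 2}, Homology Homotopy Appl. 17 (2015), 255--266; arXiv:1405.4441.

\bibitem[KM16]{KM16} A. Kupers and J. Miller, \emph{Sharper periodicity and stabilization maps for configuration spaces of closed manifolds}, Proc. Amer. Math. Soc. 144 (2016); arXiv:1509.06410.

\bibitem[Ma26]{Ma} Z. Y. Ma, \emph{Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\bF_q[t]$}, arXiv:2606.26440.

\bibitem[McD75]{McD} D. McDuff, \emph{Configuration spaces of positive and negative particles}, Topology 14 (1975), 91--107.

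\bibitem[MP15]{MP} J. Miller and M. Palmer, \emph{Scanning for oriented configuration spaces}, Homology Homotopy Appl. 17 (2015), 35--66; arXiv:1306.6896.

\bibitem[MM65]{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem[Pal13]{Pal} M. Palmer, \emph{Homological stability for oriented configuration spaces}, Trans. Amer. Math. Soc. 365 (2013), 3675--3711; arXiv:1106.4540.

\bibitem[RWW17]{RWW} O. Randal-Williams and N. Wahl, \emph{Homological stability for automorphism groups}, Adv. Math. 318 (2017), 534--626.

\bibitem[Sal94]{Sal} M. Salvetti, \emph{The homotopy type of Artin groups}, Math. Res. Lett. 1 (1994), 565--577.

\bibitem[Seg79]{Seg} G. Segal, \emph{The topology of spaces of rational functions}, Acta Math. 143 (1979), 39--72.

\bibitem[Tot96]{Tot} B. Totaro, \emph{Configuration spaces of algebraic varieties}, Topology 35 (1996), 1057--1067.

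\end{thebibliography}

\end{document}
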